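\documentclass{amsart}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\pris}{\mathbf{\Delta}}
\newcommand{\prisHT}{\pris_{\mathrm{HT}}}
\newcommand{\prism}{\pris_{\mathrm{dR},m}^+}
\newcommand{\Bm}{\mathbb B_{\mathrm{dR},m}^+}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fX}{\mathfrak X}
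\newcommand{\fU}{\mathfrak U}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bM}{\mathbb M}
\newcommand{\bW}{\mathbb W}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\rW}{\mathrm W}
\newcommand{\rg}{\mathrm R\Gamma}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\proet}{\mathrm{pro\acute et}}
\newcommand{\Ainf}{\mathrm A_{\mathrm{inf}}}
\newcommand{\MIC}{\mathrm{MIC}^a_{\mathrm{en}}}
\newcommand{\HIG}{\mathrm{HIG}^a}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Prismatic crystals on singular models]{Prismatic crystals on singular formal models and $p$-adic Riemann--Hilbert correspondence}
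\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14F30; Secondary 14G22, 14M10}

\begin{abstract}
Gao, Min and Wang identified $\pris_{\mathrm{dR}}^+$-crystals on a smooth formal scheme with small enhanced connections and with small $\mathbb B_{\mathrm{dR}}^+$-local systems on its generic fiber, compatibly with cohomology. We determine the exact range of this theorem. For a flat formal scheme with smooth generic fiber, it holds on all open subschemes if and only if the special fiber is a reduced local complete intersection. Sufficiency comes from a maximum principle on prismatic envelopes. Necessity is detected on bounded prisms built from Witt vectors.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main theorem on formal models}
Prismatic crystals live on a formal scheme, while the two sides of the $p$-adic Riemann--Hilbert correspondence live on its generic fiber. Gao--Min--Wang \cite{GMW} match them when the formal scheme is smooth. We find all formal schemes for which this matching holds. We begin with the notations needed for the statement.

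Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$, and put $C=\widehat{\overline K}$. Fix a uniformizer $\pi$ with minimal polynomial $E\in\rW(k)[u]$, and put $a=E'(\pi)$. Let $1\le m<\infty$.

\begin{defn}[Prismatic objects]
A \emph{model} is a quasi-compact flat formal $\cO_K$-scheme $\fX$, topologically of finite type, whose generic fiber $X$ is smooth of pure dimension $d$. Write $\fX_\pris$ for its absolute site of bounded prisms, and put
\[\prism=\cO_\pris[1/p]/\mathcal I_\pris^m,\qquad \prisHT=\pris^+_{\mathrm{dR},1}.\]
Write $\Vect(\fX_\pris,\prism)$ for the category of crystals in finite projective $\prism$-modules. For $m=1$ we speak of \emph{Hodge--Tate crystals}.
\end{defn}

\begin{defn}[Pro-\'etale objects]
A $\Bm$-local system $\bW$ on $X_\proet$ is \emph{$a$-small} if, at each classical point, the Sen weights of its reduction to level $1$ lie in $\bZ+a^{-1}\mathfrak m_{\cO_C}$. These form a category $\Vect^a(X_\proet,\Bm)$. Evaluation on perfect prisms gives a tensor functor
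\[\Res:\Vect(\fX_\pris,\prism)\to\Vect(X_\proet,\Bm)\]
and a restriction map $\rg(\fX_\pris,\bM)\to\rg(X_\proet,\Res\bM)$.
\end{defn}

\begin{defn}[Enhanced connections, {\cite[Def.~1.3]{GMW}}]
An object of $\MIC(X,m)$ is a vector bundle $M$ over $\cO_X\otimes_KK[[E]]/E^m$ with two operators. The first is a topologically nilpotent integrable connection, locally written $\sum_i\theta_i\otimes E^{-1}\,\mathrm{dlog}\,T_i$. The second is an $\cO_X$-linear map $\phi$ satisfying the Leibniz rule for $E\frac{d}{dE}$. One requires $[\phi,\theta_i]=\theta_i$ and $a^n\prod_{i=0}^{n-1}(\phi-i)\to0$. The fiber of $\phi$ on the de Rham complex is denoted $\rg(\phi,\DR(M))$.
\end{defn}

\begin{theorem}\label{main}
For a model $\fX$, the following are equivalent.
\begin{enumerate}
\item The special fiber $\fX_k$ is reduced and is a local complete intersection.
\item For every open $\fU\subset\fX$, with generic fiber $U$, and every $m$, the functor $\Res$ is an equivalence onto the $a$-small local systems, and all restriction maps on cohomology are quasi-isomorphisms. Thus there are tensor equivalences
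\[\MIC(U,m)\simeq\Vect(\fU_\pris,\prism)\xrightarrow[\ \Res\ ]{\simeq}\Vect^a(U_\proet,\Bm),\]
and corresponding objects $M,\bM,\bW$ satisfy
\[\rg(U,\rg(\phi,\DR(M)))\simeq\rg(\fU_\pris,\bM)\xrightarrow{\ \simeq\ }\rg(U_\proet,\bW).\]
\item For every affine open $\fU\subset\fX$, the functor $\Res$ on Hodge--Tate crystals is fully faithful with $a$-small values, and $\rg(\fU_\pris,\prisHT)\to\rg(U_\proet,\widehat\cO_U)$ is a quasi-isomorphism.
\end{enumerate}
If $d\le1$, the condition on cohomology may be omitted from \textup{(3)}.
\end{theorem}

Passing to the limit gives (2) for $m=\infty$ as well.

\begin{exam}
\begin{enumerate}
\item Condition (1) holds for nodal curves, with local equations $xy=\pi^e$ for any $e$, and for every hypersurface model with reduced special fiber. It is preserved by products and by ramified extension of $K$.
\item Consider
\[\cO_K\langle x,y,z\rangle/(xz-\pi^2,\ yz-\pi y-\pi^2,\ xy-\pi y+\pi x).\]
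The substitution $(x,y,z)=(\pi/T,\pi/(T-1),\pi T)$ shows that this is a model of an affinoid in $\mathbb P^1$. Its special fiber is the union of the three coordinate axes, which is reduced but not a local complete intersection. By Theorem \ref{main} and Lemma \ref{small}, $\Res$ fails to be fully faithful on some affine open.
\end{enumerate}
\end{exam}

\begin{cor}\label{cor}
Let $\fX$ be a model satisfying \textup{(1)}.
\begin{enumerate}
\item If $\fX'$ is another such model and $\fX'\to\fX$ is an isomorphism on generic fibers, then pullback is an equivalence on $\prism$-crystals and preserves their cohomology.
\item Every $\Bm$-local system on $X$ comes, after a finite extension $L/K$, from a crystal on $\fX_{\cO_L}$.
\end{enumerate}
\end{cor}

\begin{rem}[Earlier work]
\begin{enumerate}
\item For smooth $\fX$, statement (2) is the main theorem of \cite{GMW}. The case $m=1$ goes back to Bhatt--Lurie \cite{BLb}, Min--Wang \cite{MW} and Ansch\"utz--Heuer--Le Bras \cite{AHLB1,AHLB3}. The paper \cite{GMW} also treats semi-stable $\fX$, using the log-prismatic site and the constant $\pi a$.
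\item Crystals on complete intersections have been described by connections on prismatic envelopes by Ogus \cite{Ogus}, Tsuji \cite{Tsuji} and Qu--Yu \cite{QY}. The last paper is closest to ours. Over $\cO_C$, for a class of complete intersections containing the semi-stable ones, it proves a rational Hodge--Tate comparison, and full faithfulness of $\Res$ on a subcategory of sufficiently small crystals. Our Lemma \ref{Q} and Proposition \ref{cR} are absolute versions of its description and its comparison.
\item The analytic prismatization of \cite{ALRS} describes pro-\'etale objects through a stack attached to $X$ alone. Our question concerns the site of a given model.
\end{enumerate}
\end{rem}

\begin{rem}[Scope]
The new assertions are (1)$\Rightarrow$(2) for singular $\fX$, with no smallness imposed on the crystals, and the converse. We use the smooth case and the rigid analytic results of \cite{GMW} as input. We do not treat the log-prismatic site. For $d\ge2$, we do not know whether the condition on cohomology in (3) is redundant.
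\end{rem}

\begin{construction}[Roadmap for Theorem \ref{main}]
Embed $\fX$ locally in a torus. The Hodge--Tate locus of the prismatic envelope is a family of divided power discs in the normal directions, and a crystal gives a connection along these discs.
\begin{enumerate}
\item Under (1), the discs form a torsor, and convergence of formal solutions can be tested over the smooth locus. This reduces full faithfulness to the smooth case.
\item Along a non-reduced component of $\fX_k$, some equation has a small differential. We use it to write down a crystal that violates (3).
\item If $\fX_k$ is generically reduced but not a local complete intersection, the conormal lattice varies within a residue class. The divided powers of one equation then have unbounded order at a classical point. This produces extra cohomology.
\item In the last two cases the prismatic envelope is not known to be a bounded prism. We replace it by test prisms of the form $\rW(S[[t]])$.
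\end{enumerate}
\end{construction}

\subsection{Structure of the paper}
The paper has four parts.
\begin{enumerate}
\item Arbitrary models: \S\ref{s2} collects tools, and \S\ref{s3} attaches a crystal to each small enhanced Higgs module.
\item Sufficiency: \S\ref{s4} proves the local statement for $m=1$.
\item Necessity: \S\ref{s5} constructs test prisms, which are applied in \S\ref{s6} and \S\ref{s7}.
\item Global statements: \S\ref{s8} passes to all $m$ and finishes the proofs.
\end{enumerate}

\section{Notations, conventions and quoted results}\label{s2}

\subsection{Conventions}
\begin{convention}
Prisms are bounded. We write $A$ for $(A,I)$ and $\overline A=A/I$. Put $\fS=\rW(k)[[u]]$ and $K_0=\rW(k)[1/p]$. We write $S\{s_1,\dots,s_l\}_\pd$ for the $p$-completed divided power polynomial algebra, and $\CE$ for the Chevalley--Eilenberg complex.

Crystals satisfy flat descent \cite[\S2]{BS23} and have no higher cohomology on any object of the site. The same holds for local systems on affinoid perfectoids \cite[\S8.1]{GMW}. So on both sites cohomology is the derived limit of the values. The affinoid perfectoids $Y\in X_\proet$ lying over affine opens of $\fX$ form a basis, and $\Res$ is restriction along $Y\mapsto\Ainf(\widehat\cO^+(Y))$.
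\end{convention}

\subsection{Results of Gao--Min--Wang}
\begin{theorem}\label{input}
Let $X$ be a quasi-compact smooth rigid space over $K$.
\begin{enumerate}
\item \cite[Thms.~9.7, 15.1, Lem.~13.5, Prop.~15.5]{GMW} There is a tensor equivalence $\Psi:\MIC(X,m)\to\Vect^a(X_\proet,\Bm)$, and
\[\rg(X,\rg(\phi,\DR(M)))\simeq\rg(X_\proet,\Psi M).\]
For $m=1$ this is $\cO(X)$-linear and commutes with restriction to affinoid subdomains.
\item \cite[Prop.~9.9, Constr.~15.2]{GMW} Let $m=1$, and let $X$ be affinoid with a toric chart and associated $\bZ_p^d\rtimes G_K$-cover $Y$. Then $\Psi M(Y)=M\otimes\widehat\cO(Y)$. On $M$, the $i$-th generator of $\bZ_p^d$ acts by $\exp(\frac tE\theta_i)$, and $\gamma\in G_K$ acts by $(\gamma(E)/E)^\phi$. Here $E$ stands for $E([\pi^\flat])$ and $t$ is Fontaine's period.
\item \cite[\S13]{GMW}, cf.\ \cite{Shi}. For each $\widehat\cO_X$-local system of constant rank there is a monic polynomial over $\cO(X)$ whose roots at each classical point are the Sen weights.
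\item \cite[Thm.~1.4]{GMW} Statement \textup{(2)} of Theorem \ref{main} holds for smooth models.
\end{enumerate}
\end{theorem}

For $X$ affinoid, (1) applied to the unit object gives
\begin{equation}\label{unit}
\rg(X_\proet,\widehat\cO_X)\simeq\cO(X)\oplus\cO(X)[-1].
\end{equation}

\subsection{Presentations and the disc algebra}
\begin{notation}
Let $\Spf R$ be a model and $R_K=R[1/p]$. A \emph{presentation} is a surjection of $\fS$-algebras
\[P=\fS\langle T_1^{\pm1},\dots,T_n^{\pm1}\rangle\to R\]
together with generators $E,f_1,\dots,f_l$ of its kernel $J$. Put $T_0=u$ and $\partial_i=\partial/\partial T_i$. With $\delta(T_i)=0$, the pair $(P,(E))$ is a prism. Put
\[r=n-d,\qquad N=J/(J^2+EP).\]
Since $X$ is smooth and $a\neq0$, the map $(\partial_0,\dots,\partial_n):(J/J^2)[1/p]\to R_K^{n+1}$ is split injective, and $(J/J^2)[1/p]$ is the direct sum of $R_KE$ and a projective module isomorphic to $N[1/p]$, of rank $r$.

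The presentation is \emph{regular} if $l=r$; then the $f_j$ form a regular sequence modulo $(p,u)$. Opens with a presentation form a basis of any model. If the special fiber is a local complete intersection, so do opens with a regular presentation: to invert $h$, add a variable $T_{n+1}$ and the equation $T_{n+1}-h$.
\end{notation}

The next lemma is the Witt vector description of Hodge--Tate loci used in \cite{BLa,BLb}.

\begin{lemma}\label{torsor}
Let $(B,(\xi))$ be a prism and $f_1,\dots,f_l\in B$. Let $B\{f/\xi\}$ be the universal $\delta$-$B$-algebra with elements $g_j$ satisfying $\xi g_j=f_j$. Then $\Spec(B\{f/\xi\}/\xi)$ is a $(\mathbb G_a^\sharp)^l$-torsor over $B_0=B/(\xi,f)$, the action being translation on the $g_j$. Its coordinate ring is free over $B_0$ modulo $p$.
\end{lemma}
\begin{proof}
By adjunction, a point with values in a $B_0$-algebra $S$ is a solution of $\xi g_j=f_j$ in $\rW(S)$. In $\rW(B_0)$ we have $\xi=V(\epsilon)$ with $\epsilon$ a unit, and $f_j=V(f_j^-)$. So the equations read $F(g_j)=\epsilon^{-1}f_j^-$. The map $F:\rW\to\rW$ is faithfully flat, and the first coordinate identifies its kernel with $\mathbb G_a^\sharp$ \cite[\S3.4]{BLa}. Modulo $p$, the map $F$ raises each coordinate to the $p$-th power, which gives freeness.
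\end{proof}

\begin{construction}[The disc algebra]\label{disc}
Given a presentation, let $\cD$ be the $p$-completion of $P\{f/E\}/E$. Let $w_j\in\cD$ be the class of $g_j$, and put $\cD_K=\cD[1/p]$. Lemma \ref{torsor} has the following consequences.
\begin{enumerate}
\item $\cD$ is the $p$-completion of a free $R$-module, hence is $R$-flat.
\item An $R$-algebra map $z:\cD\to S$ to a $p$-complete ring identifies $\cD\widehat\otimes_RS$ with $S\{s_1,\dots,s_l\}_\pd$, where $s_j=w_j-z(w_j)$.
\item We have $(P\{f/E\}/E)[1/p]=R_K[w_1,\dots,w_l]$, and this is dense in $\cD_K$. The derivations $\partial/\partial w_j$ extend to $\cD$, and their de Rham complex is a resolution of $R$. Indeed, this can be checked modulo $p$ after a faithfully flat base change trivializing the torsor.
\end{enumerate}
A \emph{framing} of $A\in R_\pris$ is a morphism $P\to A$ in $\overline P_\pris$. It gives an $R$-linear map $J/J^2\to\overline A$, written $f\mapsto w_f=f/E$, and an $R$-algebra map $\cD\to\overline A$ with $w_j\mapsto w_{f_j}$.
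\end{construction}

\begin{notation}\label{tower}
Let $X_j\to X$ be the finite \'etale Galois cover obtained by extending scalars to $K(\mu_{p^j},\pi^{1/p^j})$ and extracting $p^j$-th roots of $T_1,\dots,T_n$. The ring $S_j=\cO^\circ(X_j)$ is normal and finite over $R$. The $p$-completion $S_\infty$ of $\varinjlim S_j$ is perfectoid, because $S_\infty[1/p]$ is uniform and the perfectoid torus algebra has dense image in it \cite[Thm.~3.6.17]{KL}. The framing $T_i\mapsto[T_i^\flat]$ of $\Ainf(S_\infty)$ gives a map $z_\infty:\cD\to S_\infty$.
\end{notation}

\section{Period sheaves and crystals on an arbitrary model}\label{s3}

In this section $m=1$ and $\Spf R$ is any model. We construct a functor $\Phi$ from enhanced connections to crystals, and compute the cohomology of $\Phi(M)$ when $R$ has a regular presentation. The sheaves used are variants of the period rings of \cite{AHLB1,GMW}.

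\subsection{The period sheaf of a presentation}
\begin{construction}
Fix a presentation. For $A\in R_\pris$, the coproduct $A\sqcup P$ in $\overline P_\pris$ exists. It is the prismatic envelope of $A[T_0',T_1'^{\pm1},\dots,T_n'^{\pm1}]^\wedge\to\overline A$, and it is a flat cover of $A$ by \cite[Prop.~3.13]{BS22} and Lemma \ref{torsor}. Define a sheaf on $R_\pris$ by
\[\cQ(A)=\prisHT(A\sqcup P).\]
If $A$ is framed, Lemma \ref{torsor} gives
\[\overline{A\sqcup P}=\overline A\{y_0,\dots,y_n\}_\pd,\qquad y_i=\frac{T_i'-T_i}{E(T_0)},\qquad \lambda:=\frac{E(T_0')}{E(T_0)}=1+ay_0.\]
Put $\nabla_i=\lambda\,\partial/\partial y_i$. A change of framing substitutes $c_i+(1+ac_0)y_i$ for $y_i$, with $c_i\in\overline A$, and this preserves the $\nabla_i$. So the Lie $R_K$-algebra
\[\fg=\bigoplus_{i=0}^nR_K\nabla_i,\qquad[\nabla_0,\nabla_i]=a\nabla_i,\quad[\nabla_i,\nabla_j]=0\quad(i,j\ge1)\]
acts on $\cQ$. For $f\in J$, let $w_f'$ be the value of $f/E$ under the tautological framing of $A\sqcup P$. Taylor's formula gives
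\begin{equation}\label{taylor}
w_f'=\lambda^{-1}\Big(w_f+\sum_{i=0}^n\partial_if\cdot y_i\Big).
\end{equation}
\end{construction}

\begin{lemma}\label{Q}
\begin{enumerate}
\item For a Hodge--Tate crystal $\bM$, the complex $\CE(\fg,\bM\otimes\cQ)$ is a resolution of $\bM$.
\item The tautological framings give a $\fg$-equivariant map $\cD_K\to\Gamma(R_\pris,\cQ)$, where $\fg$ acts on $\cD_K$ by
\[\nabla_0=\sum_j(\partial_0f_j-aw_j)\frac{\partial}{\partial w_j},\qquad\nabla_i=\sum_j\partial_if_j\,\frac\partial{\partial w_j}\quad(i\ge1).\]
\item Suppose the presentation is regular, and let $D\in R_\pris$ be the prismatic envelope of $P\to R$. Then $\overline D=\cD$ and $\rg(R_\pris,\bM\otimes\cQ)=\bM(D)$.
\end{enumerate}
\end{lemma}
\begin{proof}
On a framed object, (1) is the divided power Poincar\'e lemma, as $\lambda$ is a unit. Item (2) follows from \eqref{taylor} and the density of polynomials. For (3), the envelope $D$ exists and is the completion of $P\{f/E\}$ by \cite[Prop.~3.13]{BS22}. It represents framings, so $A\sqcup P$ is the coproduct of $A$ and $D$ in $R_\pris$. Hence $\bM\otimes\cQ$ is the derived direct image of the restriction of $\bM$ to the localized site at $D$.
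\end{proof}

\subsection{From enhanced Higgs modules to crystals}
Let $\mathcal T$ be the tangent module of $R_K$, viewed as an abelian Lie algebra. Put $\fh=R_K\nabla_0\oplus\mathcal T$, with $[\nabla_0,\partial]=a\partial$ for $\partial\in\mathcal T$. An object of $\HIG(R_K):=\MIC(X,1)$ is a finite projective $R_K$-module $M$ with a linear $\fh$-action, where $\mathcal T$ acts through a Higgs field $\theta$ and $\nabla_0$ acts as $a\phi$ with $\phi$ $a$-small. The relation $[\phi,\theta]=\theta$ makes $\theta$ nilpotent.

\begin{construction}\label{Phi}
For $A\in R_\pris$, consider the continuous $K_0$-algebra maps $\sigma:R_K\to A[1/p]/I^2$ lifting the structure map. By smoothness of $R_K$ they form a torsor under $\mathcal T\otimes_R I/I^2$. Let $\mathcal L(A)$ be the $\overline A[1/p]$-algebra of polynomial functions on this torsor, and put
\[\cP(A)=\prisHT(A\sqcup\fS)\otimes_{\overline A[1/p]}\mathcal L(A),\]
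with the coproduct formed in $(\cO_K)_\pris$. Let $\nabla_0$ act on the first factor as above. Let $\partial\in\mathcal T$ act by differentiation along $\partial\otimes E(T_0')$. This is an action of $\fh$, and it uses no presentation.

A \emph{rigidification} of $A$ is a pair $\rho=(\iota,\sigma)$, with $\iota:\fS\to A$ in $(\cO_K)_\pris$ and $\sigma$ a lift. It gives
\[\cP(A)=\overline A\{y_0\}_\pd[1/p]\otimes_{R_K}\Sym\Omega^1_{R_K},\]
where $db$ is the function $\sigma'\mapsto(\sigma'(b)-\sigma(b))/\iota(E)$. Here $\partial$ acts as $\lambda$ times contraction. Thus $\CE(\fh,\cP)$ resolves $\prisHT$.

For $M\in\HIG(R_K)$, define an automorphism of $M\otimes\cP(A)$ by
\[\varepsilon_\rho=\exp(\theta)\,\lambda^\phi,\qquad\lambda^\phi=\sum_{e\ge0}a^e\phi(\phi-1)\cdots(\phi-e+1)\,y_0^{[e]}.\]
Since $\lambda^\phi\theta=\lambda\theta\lambda^\phi$, we have $\xi(\varepsilon_\rho)=\varepsilon_\rho\circ\xi_M$ for all $\xi\in\fh$. So $\varepsilon_\rho$ carries the diagonal action to the action on $\cP$ alone. It follows that
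\[\Phi(M):=(M\otimes_{R_K}\cP)^\fh\]
is a Hodge--Tate crystal resolved by $\CE(\fh,M\otimes\cP)$, and that $\varepsilon_\rho$ identifies $\Phi(M)(A)$ with $M\otimes\overline A[1/p]$. For a second rigidification $\rho'$, the element $\varepsilon_\rho\varepsilon_{\rho'}^{-1}$ is killed by $\fh$, so it equals its value $\varepsilon_\rho(\rho')$ at $\rho'$. Hence
\begin{equation}\label{auto}
\text{an automorphism $\gamma$ of $A$ acts on $M\subset\Phi(M)(A)$ by }\varepsilon_\rho(\gamma\rho).
\end{equation}
Finally, the map $M\to\Gamma(R_\pris,M\otimes\cP)$ induces
\[c_R:\CE(\fh,M)\to\rg(R_\pris,\Phi(M)).\]
Both $\Phi$ and $c_R$ commute with pullback along maps $R\to R'$ that induce open immersions of generic fibers, since a lift $\sigma$ extends uniquely to $R_K'$.
\end{construction}

\begin{prop}\label{section}
The functor $\Res\circ\Phi:\HIG(R_K)\to\Vect^a(X_\proet,\widehat\cO_X)$ is an equivalence, locally isomorphic to $\Psi$.
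\end{prop}
\begin{proof}
The functor depends only on $X$ and commutes with restriction to affinoid subdomains. Both categories satisfy descent, so we may assume that $X$ has a toric chart $T_1,\dots,T_d$. On the associated perfect prism take $\iota(u)=[\pi^\flat]$ and $\sigma(T_i)=[T_i^\flat]$. The $i$-th generator of $\bZ_p^d$ fixes $\iota$ and changes $\sigma(T_i)$ by $tT_i$, while $G_K$ fixes $\sigma$. So \eqref{auto} gives the formulas of Theorem \ref{input}(2), and Theorem \ref{input}(1) applies.
\end{proof}

\begin{prop}\label{cR}
If $R$ has a regular presentation, then $c_R$ is a quasi-isomorphism.
\end{prop}
\begin{proof}
Choose a $K_0$-algebra section $\sigma_0:R_K\to(P/J^2)[1/p]$, and put $\eta_i=\partial_i\circ\sigma_0\in\mathcal T$. Through $\sigma_0$, every framing gives a rigidification. Evaluating at the tautological one gives a map $\cP\to\cQ$. In coordinates it is $y_0\mapsto y_0$ and $db\mapsto\sum_{i=0}^n\eta_i(b)y_i$. It is therefore equivariant for
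\[q:\fg\to\fh,\qquad q(\nabla_0)=\nabla_0+\eta_0,\qquad q(\nabla_i)=\eta_i\quad(i\ge1).\]
Let $\fg$ act on $M$ through $q$. The image of $\varepsilon_\rho$ trivializes the action on $M\otimes\cQ$, so $\CE(\fg,M\otimes\cQ)$ also resolves $\Phi(M)$. By Lemma \ref{Q}(3), $c_R$ becomes the inflation map
\[\CE(\fh,M)\to\CE(\fg,M\otimes\cD_K).\]
On $R_K^n=\bigoplus_{i\ge1}R_K\nabla_i$, the map $q$ is a retraction in the Jacobian sequence $0\to\mathcal T\to R_K^n\to R_K^r\to0$. So $q$ is onto, and $\ker q$ has a basis acting on $\cD_K$ as $\partial/\partial w_1,\dots,\partial/\partial w_r$. By Construction \ref{disc}(3), $\CE(\ker q,M\otimes\cD_K)\simeq M$. The Hochschild--Serre spectral sequence concludes.
\end{proof}

\section{Local Hodge--Tate crystals: reduced complete intersection case}\label{s4}

The goal of this section is Theorem \ref{local}. Throughout, $\Spf R$ is a model with $R/\pi$ reduced; in particular $R$ is normal. Choose $h\in R$, a non-zero-divisor modulo $\pi$, such that $R_h$ is smooth over $\cO_K$. Here and below, the subscript $h$ denotes $p$-completed localization.

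\begin{lemma}\label{small}
For every Hodge--Tate crystal $\bM$ on $R$, the local system $\Res\bM$ is $a$-small.
\end{lemma}
\begin{proof}
An element $\kappa\in C$ lies in $\bZ+a^{-1}\mathfrak m_{\cO_C}$ exactly when $\kappa^*=a^p\prod_{i=0}^{p-1}(\kappa-i)$ satisfies $|\kappa^*|<1$. We may assume that $\bM$ has constant rank. By Theorem \ref{input}(3), there is a monic polynomial over $R_K$ whose roots at each classical point are the $\kappa^*$, for $\kappa$ a Sen weight. As $R/\pi$ is reduced, smallness means that its non-leading coefficients lie in $\pi R$. They lie in $\pi R_h$ by Theorem \ref{input}(4). Since $R/\pi\to R_h/\pi$ is injective, $R_K\cap\pi R_h=\pi R$.
\end{proof}

\begin{prop}[Extension of sections]\label{hartogs}
Suppose $R$ has a regular presentation. For every Hodge--Tate crystal $\bM$, the map $H^0(R_\pris,\bM)\to H^0(X_\proet,\Res\bM)$ is bijective.
\end{prop}
\begin{proof}
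Use Notation \ref{tower}. As $S_j$ is normal, the associated primes of $S_j/p$ have dimension $d$, so they lie over minimal primes of $R/p$. Thus $h$ is a non-zero-divisor on $S_\infty/p$. Together with normality of $R$, this shows that the maps
\begin{equation}\label{isometry}
R/p\to S_\infty/p\to S_{\infty,h}/p,\qquad R/p\to R_h/p\to S_{\infty,h}/p
\end{equation}
are all injective.

Write $V=\bM(D)$ as a direct summand of $\cD_K^{e}$, and put $V_h=V\otimes_\cD\cD_h$. By Lemma \ref{Q} and its proof,
\[H^0(R_\pris,\bM)=V^\fg,\qquad H^0((R_h)_\pris,\bM)=V_h^\fg.\]
For each $j$, some element of $\fg$ acts on $\cD_K$ as $\partial/\partial w_j$. By the Leibniz rule there are matrices $\Omega_j$ \emph{over $\cD_K$} such that every $v\in V_h^\fg$ satisfies
\begin{equation}\label{ode}
\partial v/\partial w_j=\Omega_jv\qquad(1\le j\le r).
\end{equation}
Expand $v$ along $z_\infty$, as in Construction \ref{disc}(2):
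\[v=\sum_\alpha c_\alpha s^{[\alpha]},\qquad c_\alpha\in S_{\infty,h}[1/p]^e,\qquad c_\alpha\to0.\]
The term $c_0$ is the value of $v$ on $\Ainf(S_{\infty,h})$. By \eqref{ode} and induction on $|\alpha|$, each $c_\alpha$ is obtained from $c_0$ by a matrix over $S_\infty[1/p]$. This proves injectivity.

Now let $\xi\in H^0(X_\proet,\Res\bM)$. By Theorem \ref{input}(4), its restriction over $R_h$ comes from some $v\in V_h^\fg$. Then $c_0$ is the value of $\xi$ on $S_\infty$, so all $c_\alpha$ lie in $S_\infty[1/p]^e$. They tend to zero there by \eqref{isometry}. Hence $v\in(\cD\widehat\otimes_RS_\infty)[1/p]^e$.

Consider the coordinates of $v$ in a topological $R$-basis of $\cD$. They lie in both $S_\infty[1/p]$ and $R_h[1/p]$. They are thus Galois invariant elements of $S_\infty[1/p]$, so lie in $R_K$ by \eqref{unit}. They tend to zero by \eqref{isometry}. Therefore $v\in\cD_K^e\cap V_h^\fg=V^\fg$, and $v$ restricts to $\xi$.
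\end{proof}

\begin{theorem}\label{local}
Suppose $R/\pi$ is reduced and $R$ has a regular presentation. Then $\Res$ is an equivalence from Hodge--Tate crystals to $\Vect^a(X_\proet,\widehat\cO_X)$, and the restriction maps on cohomology are quasi-isomorphisms.
\end{theorem}
\begin{proof}
Proposition \ref{hartogs}, applied to internal Homs, gives full faithfulness. Lemma \ref{small} and Proposition \ref{section} then give the equivalence, and show that every crystal has the form $\Phi(M)$. Put $\bW=\Res\Phi(M)$. By Proposition \ref{cR}, it remains to show that the $R_K$-linear composite
\[\gamma_R:\CE(\fh,M)\xrightarrow{c_R}\rg(R_\pris,\Phi(M))\to\rg(X_\proet,\bW)\]
is a quasi-isomorphism.

Let $x\in X$ be a classical point with residue field $L$. It lifts to an $L$-point of $X_L$, near which $X_L\to X$ is an isomorphism. So $x$ has an affinoid neighborhood $X'\subset X$ that is a polydisc over $L$, and hence one with
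\[R':=\cO^\circ(X')\cong\cO_L\langle z_1^{\pm1},\dots,z_d^{\pm1}\rangle.\]
As $\cO_L$ is generated over $\cO_K$ by one unit, $R'$ has a regular presentation. Thus $c_{R'}$ is a quasi-isomorphism; Proposition \ref{cR} does not require a reduced special fiber. The restriction map for $R'$ is a quasi-isomorphism by Theorem \ref{input}(4) over the field $L$. So $\gamma_{R'}$ is one too.

By Theorem \ref{input}(1), $\rg(X_\proet,\bW)\otimes_{R_K}R_K'\simeq\rg(X'_\proet,\bW)$. Hence $\gamma_{R'}=\gamma_R\otimes R_K'$. The map $R_K\to R_K'$ is flat, and faithfully flat at $x$. The cone of $\gamma_R$ therefore vanishes at every maximal ideal of $R_K$.
\end{proof}

\section{Test prisms}\label{s5}

In this section $\Spf R$ is any model with a presentation. We realize points of the disc algebra on bounded prisms. The construction moves a Hodge--Tate point in the sense of \cite{BLb} slightly off the Hodge--Tate locus; compare the thickenings in \cite{Liu}.

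\begin{defn}
Let $S$ be a $p$-complete, $p$-torsion-free $R$-algebra. An $R$-algebra map $z:\cD\to S$ is \emph{admissible} if $E\mapsto1$, $f_j\mapsto z(w_j)$ defines an $R$-linear map $J/J^2\to S$. We denote that map by $z$ too.
\end{defn}

For example, $z_\infty$ is admissible. If $z$ is admissible and $\mu:N\to S$ is linear with values having divided powers in $S$, then $z+\mu$ is admissible by Construction \ref{disc}(2).

\begin{prop}\label{test}
Let $z:\cD\to S$ be admissible.
\begin{enumerate}
\item There are a framed $A\in R_\pris$ and a surjection of $R$-algebras $\overline A\to S$, with kernel killed by a power of $p$, whose composite with $\cD\to\overline A$ is $z$.
\item Suppose $S=\cO_C\{s\}_\pd$ and $z=z_0+s\mu$, with $z_0:\cD\to\cO_C$ admissible and $\mu:N\to\cO_C$ linear. Then $A$ can be chosen so that, for all sufficiently small $c\in\bZ_p$, the substitution $s\mapsto s+c$ lifts to an automorphism $\tau_c$ of $A$ in $R_\pris$ fixing the image of $\fS$.
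\end{enumerate}
\end{prop}
\begin{proof}
Choose $b_0,\dots,b_n\in S[1/p]$ with $z(f)=\sum_ib_i\partial_if$ for all $f\in J$, and $e\ge0$ with $p^eb_i\in S$. Put $\Lambda=S[[t]]$ for a variable $t$. Let $\beta_0:P\to S\subset\Lambda$ be the structure map, and define a continuous $\rW(k)$-algebra map $\beta:P\to\Lambda$ by
\[\beta(T_i)=\beta_0(T_i)+p^{2e+2}tb_i.\]
Taylor's formula and $\varphi(T_i)=T_i^p$ give
\begin{equation}\label{beta}
\beta(f)\in p^{2e+2}t\,\big(z(f)+p^2t\Lambda\big)\quad(f\in J),\qquad\beta\varphi^\nu\equiv\beta_0\varphi^\nu\pmod{p^{\nu+2}}.
\end{equation}
So $\beta(E)$ is $p^{2e+2}t$ times a unit. For $\nu\ge1$, the element $\beta_0\varphi^\nu(E)$ is $p$ times a unit since $E$ is Eisenstein, hence so is $\beta\varphi^\nu(E)$.

Let $A=\rW(\Lambda)$, with the $\delta$-map $P\to A$ whose ghost components are the $\beta\varphi^\nu$. The ghost map is injective, so $E$ is a non-zero-divisor in $A$. The graded pieces of the $V$-adic filtration are copies of $\Lambda$ on which $E$ acts by multiples of $p$, so $A$ is derived $(p,E)$-complete. We show that $A/E$ has bounded torsion and that $J$ maps into $EA$. The tool is the following observation.
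\begin{equation}\label{ghost}
\text{A sequence $(d_\nu)_{\nu\ge0}$ with $d_\nu\in p^{\nu+1}\Lambda$ is the ghost vector of an element of $A$.}
\end{equation}
Indeed, the coordinates $x_\nu=p^{-\nu}(d_\nu-\sum_{i<\nu}p^ix_i^{p^{\nu-i}})$ lie in $p\Lambda$ by induction, since $p^j-j\ge1$.

The map $z$ corresponds to $g_j\in\rW(S)$ with $Eg_j=f_j$, where $P$ acts through $\beta_0$. By \eqref{beta}, the sequence $(\beta\varphi^\nu(f_j)/\beta\varphi^\nu(E))_\nu$ differs from the ghost vector of $g_j$ by a sequence as in \eqref{ghost}. Hence $f_j\in EA$.

In $\rW(S)$ we have $E=V(\epsilon)$ and $F(E)=p\epsilon$, with $\epsilon$ a unit. The sequence $(p/\beta\varphi^{\nu+1}(E))_\nu$ differs from the ghost vector of $\epsilon^{-1}$ by a sequence as in \eqref{ghost}. Hence $p\in F(E)A$. As $E\cdot V(x)=V(F(E)x)$, we get $p\cdot VA\subset EA$. So $p$ kills the kernel of $A/E\to\Lambda/p^{2e+2}t$, and $p^{2e+3}$ kills the kernel of $A/E\to S$.

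Thus $(A,(E))$ is a framed object of $R_\pris$. By \eqref{beta}, the induced map $\cD\to S$ agrees with $z$ on the $w_j$, hence everywhere. This proves (1).

For (2), take $b_i=b_i^0+sb_i'$ with $b_i^0,b_i'\in C$. Then $b_0'=0$, because $z(E)=1$. Let $c\in p\bZ_p$ satisfy $cb_i'\in p\cO_C$ for all $i$. The substitution $s\mapsto s+c$ acts on $\Lambda$, and gives a $\delta$-automorphism $\tau_c$ of $A$ fixing the image of $\fS$. It changes $\beta(T_i)$ by $p^{2e+2}tcb_i'$. So the ghost components of $\tau_c(T_i)-T_i$, divided by those of $E$, satisfy \eqref{ghost}. Hence $\tau_c(T_i)\equiv T_i$ modulo $E$, and $\tau_c$ is a morphism in $R_\pris$.
\end{proof}

\begin{lemma}\label{finite}
For large $j$ there is an admissible map $\cD\to S_j$.
\end{lemma}
\begin{proof}
The submodule $R_KE\subset(J/J^2)[1/p]$ has a finite projective complement, and $\bigcup_jS_j[1/p]$ is dense in $S_\infty[1/p]$. So for large $j$ there is a linear map $z:J/J^2\to S_j[1/p]$ with $z(E)=1$ and $z(f_i)-z_\infty(f_i)\in pS_\infty$ for all $i$. Elements of $pS_\infty$ have divided powers, so $z$ defines an admissible map $\cD\to S_\infty$. It sends $P\{f/E\}/E$ into $S_j[1/p]\cap S_\infty=S_j$, which is closed in $S_\infty$.
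\end{proof}

\section{Local obstruction: non-reduced special fiber}\label{s6}

In this section we construct explicit crystals along a non-reduced component of the special fiber.

\begin{theorem}\label{nonred}
Let $\fX$ be a model. Suppose that on each affine open, $\Res$ is fully faithful on Hodge--Tate crystals and has $a$-small values. Then $\fX_k$ is generically reduced.
\end{theorem}
\begin{proof}
Suppose not. After shrinking, $\fX=\Spf R$ has a presentation, and $\Spec R/\pi$ is irreducible and not generically reduced. Let $\mathfrak r=\sqrt{\pi R}$, with preimage $\fq\subset P$.

\emph{Choice of equations.} The matrix $(\partial_if_j)_{i\ge1}$ has rank $r'<r$ at $\fq$; say its first $r'$ columns are independent. In $P_\fq$, subtract from each $f_j$ with $j>r'$ a combination of $f_1,\dots,f_{r'}$, so that its derivatives in $T_1,\dots,T_n$ vanish at $\fq$. As $k$ is perfect, the result lies in $(p,u)+\fq^2=(E,u)+\fq^2$. Subtract a multiple of $E$ and clear denominators. We obtain elements
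\[f_j^*\in J\cap(uP+\fq^2)\qquad(r'<j\le l)\]
that generate $J$, together with $E,f_1,\dots,f_{r'}$, over a non-empty affine open $\fU\subset\fX$.

Let $f$ be one of the $f_j^*$. Since $p,u\in\fq$ and $\delta(u)=0$, we have $\delta(f)\in\fq$. In a framed prism $A$,
\[\delta(f)=(f/E)^p\delta(E)+\varphi(E)\delta(f/E).\]
Here $\delta(E)$ is a unit and $\varphi(E)\in(p,E)$. Thus $w_f^p\in\mathfrak r\overline A$.

Given two framings of $A$, we mark the second with a prime. The elements $y_i=(T_i'-T_i)/E\in\overline A$ have divided powers and satisfy \eqref{taylor}. Every object has a framed cover, so a functorial cocycle on pairs of framings defines a crystal.

\emph{Case 1: some $f=f_j^*$ is not in $\fq^2$.} Write $f=\alpha u+f^\circ$ with $f^\circ\in\fq^2$; then $\alpha\notin\fq$. Shrink $\fU$ so that $\alpha$ is invertible, and put
\[g=\alpha E-\partial_0E\cdot f\in J.\]
In $R$ we have $\partial_ig=-a(\pi\partial_i\alpha+\partial_if^\circ)\in a\mathfrak r$ for all $i\ge0$. Over $\fU$ the element $w_g=\alpha-aw_f$ is a unit, so $g$ generates $I$. For two framings, therefore,
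\[g'/g=1+a\xi\ \text{ in }\overline A,\qquad\xi\in\sum_i\mathfrak r\overline A\,y_i.\]
The $e$-th divided power of $\xi$ lies in $\mathfrak r^e\overline A$, and a power of $\mathfrak r$ lies in $pR$. So if $L/K$ is finite and $\kappa\in L$ has $|\kappa|>1$ close enough to $1$, the series
\[(g'/g)^{\kappa/a}=\sum_{e\ge0}\kappa(\kappa-a)\cdots(\kappa-(e-1)a)\,\xi^{[e]}\]
converges in $\overline A[1/p]\otimes_KL$. It is a multiplicative cocycle and defines a Hodge--Tate crystal of rank $[L:K]$ on $\fU$.

Evaluate it on $\Ainf(\cO_C)$ at a classical point, and take the factor given by $L\subset C$. An open subgroup of $G_K$ acts by $(\gamma(g)/g)^{\kappa/a}$. Modulo $I^2$, write $g$ as $b\in C^\times$ times Fontaine's period, and choose $b_0\in\overline K$ close to $b$. On a smaller open subgroup, the cocycle is $\chi_{\mathrm{cyc}}^{\kappa/a}$ times the coboundary of $(b/b_0)^{\kappa/a}$. So $\kappa/a$ is a Sen weight. Since $|\kappa|>1$, this contradicts $a$-smallness.

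\emph{Case 2: all $f_j^*$ lie in $\fq^2$.} Choose a classical point $R\to\cO_C$ of $\fU$. The image of $N\otimes\cO_C$ in $N\otimes C$ is free of rank $r>r'$, and is generated by $f_1,\dots,f_{r'}$ and the $f_j^*$. So there are $f=f_j^*$ and a linear map $\mu:N\to\cO_C$ with $\mu(f)=1$. For two framings, \eqref{taylor} gives
\[w_f'-w_f=\lambda^{-1}\Big(\sum_{i=0}^n\partial_if\cdot y_i-aw_fy_0\Big)\in\sum_i(\mathfrak r,w_f)\,y_i.\]
A power of the ideal $(\mathfrak r,w_f)$ lies in $p\overline A$. So $\exp(w_f'-w_f)$ converges and defines a Hodge--Tate crystal $\mathbb L$ of rank one on $\fU$.

By hypothesis and Proposition \ref{section}, $\mathbb L\cong\Phi(M)$. As $M$ has rank one, its nilpotent Higgs field is zero. Let $z_0$ come from a framing of $\Ainf(\cO_C)$, and take $A$ and $\tau_c$ from Proposition \ref{test}(2). Then $A$ lies in $\fU_\pris$, since an element of $A$ with invertible image in $S$ is a unit. The $\tau_c$ fix the image of $\fS$. So by \eqref{auto}, the module $\Phi(M)(A)$ has a generator fixed by all $\tau_c$.

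On the other hand, $\tau_c(w_f)-w_f=c$ in $\overline A[1/p]=\cO_C\{s\}_\pd[1/p]$. So $\tau_c$ multiplies the standard generator of $\mathbb L(A)$ by $\exp(c)$. We obtain a non-zero $b=\sum_eb_es^{[e]}$ with $b_e\to0$ and $b(s+c)=\exp(-c)b(s)$ for all small $c$. Differentiating gives $b_{e+1}=-b_e$, a contradiction.
\end{proof}

\section{Local obstruction: failure of the complete intersection property}\label{s7}

This section proves the following statement.

\begin{theorem}\label{nonlci}
Let $\Spf R$ be a model with a presentation, with $R/\pi$ generically reduced. Put $\mathcal K=\rg(R_\pris,\prisHT)$. Suppose that for every finite $L/K$ and every $K$-algebra map $R_K\to L$,
\begin{equation}\label{hyp}
H^0(\mathcal K\otimes^{\mathbf L}_{R_K}L)=L\cdot1.
\end{equation}
Then $R/\pi$ is a reduced local complete intersection.
\end{theorem}

\subsection{The conormal lattice}
\begin{construction}
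Take $j$ as in Lemma \ref{finite}. By the reduced fiber theorem \cite{BLR}, there is a finite $L/K$ such that $S=\cO^\circ(X_j\otimes_KL)$ has reduced special fiber over $\cO_L$. Then $S\otimes_{\cO_L}\cO_{L'}$ is normal for each finite $L'/L$, so we may enlarge $L$ freely. The map $\Spec S\to\Spec R$ is finite and surjective, and there is an admissible $z:\cD\to S$. Let $N_S\subset N\otimes_RS[1/p]$ be the $S$-submodule generated by the classes $v_1,\dots,v_l$ of $f_1,\dots,f_l$.
\end{construction}

\begin{lemma}\label{free}
If $N_S$ is locally free, then $R/\pi$ is a reduced local complete intersection.
\end{lemma}
\begin{proof}
Let $\widetilde P$ be the completed strict henselization of $\overline P$ at a closed point of $\Spec R$. It is regular of dimension $n+1$. Put $\widetilde R=R\otimes_{\overline P}\widetilde P=\widetilde P/\widetilde J$. The ring $S\otimes_R\widetilde R$ is semi-local and the residue field of $\widetilde P$ is infinite. So $r$ general combinations $g_1,\dots,g_r\in\widetilde J$ of the $f_j$ give a basis of $N_S\otimes_R\widetilde R$.

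Let $\Sigma\subset\Spec\widetilde R$ be the preimage of the non-smooth locus of $R/\pi$. It has dimension $<d$. Away from $\Sigma$, the module $N$ is locally free of rank $r$, so $N\otimes S=N_S$ there. By surjectivity of $\Spec S\to\Spec R$ and Nakayama's lemma, the $g_i$ generate $\widetilde J$ at each point of $\Spec\widetilde R\setminus\Sigma$. So this set is open, closed and non-empty in $V(g_1,\dots,g_r)\setminus\Sigma$.

Grothendieck's connectedness theorem \cite[XIII, Thm.~2.1]{SGA2} says that the zero set of $r$ non-units in a complete local domain of dimension $n+1$ stays connected after removing a closed subset of dimension $<n-r=d$. Hence $V(g_1,\dots,g_r)=\Spec\widetilde R$ as sets. Thus the $g_i$ form a regular sequence, and $(g_1,\dots,g_r)$ has no embedded primes. It agrees with $\widetilde J$ at its minimal primes, so equals $\widetilde J$. Finally, a generically reduced local complete intersection is reduced.
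\end{proof}

From now on assume that $N_S$ is \emph{not} locally free. We will contradict \eqref{hyp}.

\begin{lemma}\label{two}
After enlarging $L$ and changing $v_1,\dots,v_l$ by a matrix in $\mathrm{GL}_l(\cO_L)$, there are $\cO_L$-algebra maps $x,x':S\to\cO_L$, congruent modulo $\mathfrak m_L$, such that:
\begin{enumerate}
\item $v_1=0$ in $N_S\otimes_{S,x}L$;
\item some linear form on $N_S\otimes_{S,x'}L$ sends $v_1$ to $1$ and $v_2,\dots,v_l$ to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The surjection $S[1/p]^l\to N_S[1/p]$ defines an $S[1/p]$-point of a Grassmannian. Let $Y$ be its schematic closure in the Grassmannian over $S$. If $Y\to\Spec S$ were finite, it would be an isomorphism by normality, and $N_S$ would be locally free. So its fiber over some closed point is infinite. As $Y$ is flat over $\cO_L$, two distinct closed points of this fiber lift to $\cO_L$-points after enlarging $L$.

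Let $x,x'$ be their images. The kernels $H,H'\subset\cO_L^l$ of the maps to $N_S\otimes_{S,x}L$ and $N_S\otimes_{S,x'}L$ are direct summands of equal rank, and they differ modulo $\mathfrak m_L$. Choose $c\in H$ outside $H'+\mathfrak m_L\cO_L^l$, and a linear form $\mu_0:\cO_L^l/H'\to\cO_L$ with $\mu_0(c)=1$. The new basis of $\cO_L^l$ is $c$ followed by a basis of the kernel of $\mu_0$ on $\cO_L^l$.
\end{proof}

\subsection{Divided powers of unbounded order}
Let $\Gamma_e\subset\Sym^e(N_S[1/p])$ be the $S$-span of the monomials $v^{[\alpha]}=\prod_jv_j^{\alpha_j}/\alpha_j!$ with $|\alpha|=e$. The change of basis in Lemma \ref{two} does not affect it. Let $\widehat\Gamma$ be the $p$-completion of the ring $\bigoplus_e\Gamma_e$. Put $\fp=\ker x$ and $\fp'=\ker x'$.

\begin{lemma}\label{order}
There is $G\in\cO_L\{s\}_\pd$ with $G(v_1)\notin L+\fp\widehat\Gamma[1/p]$.
\end{lemma}
\begin{proof}
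We first show that for each $c\ge0$,
\begin{equation}\label{unbounded}
p^cv_1^{[p^\nu]}\notin\fp\Gamma_{p^\nu}\quad\text{for all large }\nu.
\end{equation}
Let $\widehat S$ be the completion of $S$ at the common closed point of $x$ and $x'$. It is a domain, since $S$ is normal and excellent. So the symbolic powers of the prime $\fp'\widehat S$ have zero intersection. By Chevalley's lemma \cite{Che}, a decreasing sequence of ideals with zero intersection in a complete noetherian local ring eventually lies in any given power of the maximal ideal. Hence $x(\fp'^{(b)})\subset p^{c+1}\cO_L$ for some $b$, and
\[p^c\notin\fp+\fp'^{(b)}.\]
Let $Q=S_{\fp'}/\fp'^bS_{\fp'}$, a finite-dimensional $L$-algebra. The images $\overline S$ and $\overline\fp$ of $S$ and $\fp$ in $Q$ are finite $\cO_L$-modules, and $p^c\notin\overline\fp$.

As $N_S[1/p]$ is projective, the form in Lemma \ref{two}(2) lifts to an $S$-linear map $\mu:N_S[1/p]\to Q$. After scaling, $\mu(v_1)=1$ and $\mu(v_j)\in\fp'Q$ for $j\ge2$. Let $\Xi$ be the $\overline S$-subalgebra generated by the $\mu(v_j)$; it is finite over $\cO_L$. For $e=p^\nu$, consider the $S$-linear map
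\[\mu_e=e!\,\Sym^e(\mu):\Gamma_e\to Q,\qquad v^{[\alpha]}\mapsto\frac{e!}{\alpha_1!\cdots\alpha_l!}\prod_{j\ge2}\mu(v_j)^{\alpha_j}.\]
Put $i=e-\alpha_1$. The value is $1$ if $i=0$, and $0$ if $i\ge b$. Otherwise the coefficient is divisible by $\binom{p^\nu}{i}$, which has valuation $\nu-v_p(i)\ge\nu-b$. Therefore
\[\mu_e(\fp\Gamma_e)\subset\overline\fp+p^{\nu-b}\Xi,\qquad\mu_e(p^cv_1^{[e]})=p^c.\]
Since $\bigcap_\nu(\overline\fp+p^\nu\Xi)=\overline\fp$, this proves \eqref{unbounded}.

Now choose $\nu_1<\nu_2<\cdots$ with $p^{2i}v_1^{[p^{\nu_i}]}\notin\fp\Gamma_{p^{\nu_i}}$, and put $G=\sum_{i\ge1}p^is^{[p^{\nu_i}]}$. Suppose $p^cG(v_1)\in L+\fp\widehat\Gamma$ for some $c\ge1$. Projecting to degree $p^{\nu_c}$ gives $p^{2c}v_1^{[p^{\nu_c}]}\in\fp\Gamma_{p^{\nu_c}}$, a contradiction.
\end{proof}

\subsection{An extra cohomology class}
\begin{proof}[Proof of Theorem \ref{nonlci}]
By Lemma \ref{free}, it suffices to rule out the situation above. Use $z$ to write $\cD\otimes_RS=S\{s_1,\dots,s_l\}_\pd$, and change the $s_j$ by the matrix of Lemma \ref{two}. The map $s_j\mapsto v_j$ defines an admissible $z':\cD\to\widehat\Gamma$; on $J/J^2$ it is $z$ plus the projection to $N_S$. Proposition \ref{test} gives a framed prism $A$ with $\overline A[1/p]=\widehat\Gamma[1/p]$. View $L$ as an $R_K$-algebra through $x$. Evaluation on $A$ induces
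\[\mathrm{ev}:H^0(\mathcal K\otimes^{\mathbf L}_{R_K}L)\to\widehat\Gamma[1/p]/\fp\widehat\Gamma[1/p].\]
We show that $G(v_1)$ is in the image. By Lemma \ref{order}, this contradicts \eqref{hyp}.

Let $\mathcal R\subset\cD_K$ consist of the elements $b_0+\sum_jb_jw_j$, with $b_j\in R_K$, such that $b_0E+\sum_jb_jf_j=0$ in $(J/J^2)[1/p]$. It is a finite projective $R_K$-module, and its formation commutes with base change. By the formulas of Lemma \ref{Q}(2), $\nabla_0$ acts on it as $-a$, and $\nabla_i$ acts as $0$ for $i\ge1$. It maps to zero in $\Gamma(R_\pris,\cQ)$. So
\[\mathcal C=[\mathcal R\otimes_{R_K}\cD_K\to\cD_K]\qquad(\text{in degrees }-1,0)\]
is a complex of $R_K$-flat $\fg$-modules, and Lemma \ref{Q} gives maps
\begin{equation}\label{class}
\CE(\fg,\mathcal C)\to\CE(\fg,\Gamma(R_\pris,\cQ))\to\mathcal K.
\end{equation}
Their composite with $\mathcal K\to\overline A[1/p]$ is the projection $\CE(\fg,\mathcal C)\to\mathcal C$ followed by $z'$. Indeed, projecting $\CE(\fg,\cQ(A))$ to $\cQ(A)$ and setting all $y_i=0$ is inverse to the quasi-isomorphism $\overline A[1/p]\to\CE(\fg,\cQ(A))$.

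We have $\cD_K\otimes_{R_K}L=\cO_L\{s_1,\dots,s_l\}_\pd[1/p]$. There $s_1=\sum_jc_j(w_j-x(z(w_j)))$, with $c=(c_j)$ as in the proof of Lemma \ref{two}. Since $v_1$ vanishes at $x$, we have $\sum_jc_jf_j=bE$ in $J/J^2\otimes L$ for some $b\in L$. Applying $x\circ z$ gives $b=\sum_jc_jx(z(w_j))$. Thus $s_1\in\mathcal R\otimes L$.

Put $B=\cO_L\{s_1\}_\pd[1/p]$. Then $\mathcal C'=[s_1\otimes B\to B]$ is a $\fg$-stable subcomplex of $\mathcal C\otimes L$. It is quasi-isomorphic to $B/s_1B$. The algebra $\fg$ acts trivially on this quotient, because on $B$ we have $\nabla_0=-as_1\frac{d}{ds_1}$ and $\nabla_i=0$ for $i\ge1$. Hence $H^0(\CE(\fg,\mathcal C'))=B/s_1B$. Through \eqref{class}, the element $G(s_1)$ defines a class in $H^0(\mathcal K\otimes^{\mathbf L}_{R_K}L)$, and its image under $\mathrm{ev}$ is $G(v_1)$.
\end{proof}

\section{Global $\pris_{\mathrm{dR}}^+$-crystals}\label{s8}

We now assemble the local results.

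\begin{proof}[Proof of Theorem \ref{main}]
(1)$\Rightarrow$(2). Condition (1) passes to opens, so take $\fU=\fX$. The categories and cohomologies involved satisfy Zariski descent, and opens with a regular presentation form a basis. So Theorem \ref{local} gives the assertions about $\Res$ for $m=1$.

Let $\bM$ have level $m$. Its $\mathcal I_\pris$-adic filtration is finite, the graded pieces are Hodge--Tate crystals, and $\Res$ respects the filtration. So the restriction map on cohomology is a quasi-isomorphism. Applying this to internal Homs gives full faithfulness. Smallness depends only on the reduction to level $1$.

We prove essential surjectivity by induction on $m$. Let $\bW$ be $a$-small of level $m+1$, with reduction $\Res\bM$ at level $m$. Finite projective modules lift along square-zero extensions. So the lifts of $\bM$ to level $m+1$ form a gerbe banded by the Hodge--Tate crystal
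\[\mathbb E=\mathcal End(\bM/\mathcal I_\pris\bM)\otimes\mathcal I_\pris^m/\mathcal I_\pris^{m+1}.\]
Its restriction to affinoid perfectoids is the gerbe of lifts of $\Res\bM$, which has the section $\bW$. Restriction is injective on $H^2(\fX_\pris,\mathbb E)$, so $\bM$ has a lift. It is surjective on $H^1$, so the lift can be changed to restrict to $\bW$. The assertions about enhanced connections follow from Theorem \ref{input}(1).

(2)$\Rightarrow$(3) is immediate.

(3)$\Rightarrow$(1). By Theorem \ref{nonred}, $\fX_k$ is generically reduced. On an open $\Spf R$ with a presentation, \eqref{unit} gives $\mathcal K\simeq R_K\oplus R_K[-1]$. So \eqref{hyp} holds and Theorem \ref{nonlci} applies.

Finally, omit the condition on cohomology from (3). Theorem \ref{nonred} still applies, and it suffices if $d=0$. Let $d=1$. Full faithfulness gives $H^0(\mathcal K)=R_K$. It also shows that an extension of $\prisHT$ by itself splits if its restriction does. So $H^1(\mathcal K)$ embeds in $R_K$ by \eqref{unit}, and is flat. As $R_K$ has global dimension one, there is an exact sequence
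\[0\to H^0(\mathcal K)\otimes L\to H^0(\mathcal K\otimes^{\mathbf L}L)\to\mathrm{Tor}_1^{R_K}(H^1(\mathcal K),L)\to0.\]
Thus \eqref{hyp} holds again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Item (1) holds because pullback commutes with $\Res$. For (2), the Sen weights of a local system are bounded, by Theorem \ref{input}(3) and quasi-compactness. The constant $a_L$ attached to $L$ generates the different of $L/K_0$, so $|a_L|$ can be made arbitrarily small. The local system is then $a_L$-small on $X_L$, and Theorem \ref{main} applies to $\fX_{\cO_L}$.
\end{proof}

\begin{thebibliography}{AHLB23}

\bibitem[AHLB22]{AHLB1} J.~Ansch\"utz, B.~Heuer and A.-C.~Le Bras, \emph{$v$-vector bundles on $p$-adic fields and Sen theory via the Hodge--Tate stack}, preprint, 2022.

\bibitem[AHLB23]{AHLB3} J.~Ansch\"utz, B.~Heuer and A.-C.~Le Bras, \emph{The small $p$-adic Simpson correspondence in terms of moduli spaces}, arXiv:2312.07554.

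\bibitem[ALRS26]{ALRS} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[BL22a]{BLa} B.~Bhatt and J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.

\bibitem[BL22b]{BLb} B.~Bhatt and J.~Lurie, \emph{The prismatization of $p$-adic formal schemes}, arXiv:2201.06124.

\bibitem[BLR95]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{Formal and rigid geometry IV. The reduced fibre theorem}, Invent. Math. 119 (1995), 361--398.

\bibitem[BS22]{BS22} B.~Bhatt and P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022), 1135--1275.

\bibitem[BS23]{BS23} B.~Bhatt and P.~Scholze, \emph{Prismatic $F$-crystals and crystalline Galois representations}, Camb. J. Math. 11 (2023), 507--562.

\bibitem[Che43]{Che} C.~Chevalley, \emph{On the theory of local rings}, Ann. of Math. 44 (1943), 690--708.

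\bibitem[GMW24]{GMW} H.~Gao, Y.~Min and Y.~Wang, \emph{Prismatic crystals and $p$-adic Riemann--Hilbert correspondence}, arXiv:2411.18780.

\bibitem[KL15]{KL} K.~Kedlaya and R.~Liu, \emph{Relative $p$-adic Hodge theory: foundations}, Ast\'erisque 371 (2015).

\bibitem[Liu24]{Liu} Z.~Liu, \emph{On the prismatization of $\cO_K$ beyond the Hodge--Tate locus}, arXiv:2409.02051.

\bibitem[MW22]{MW} Y.~Min and Y.~Wang, \emph{$p$-adic Simpson correspondence via prismatic crystals}, arXiv:2201.08030.

\bibitem[Ogu24]{Ogus} A.~Ogus, \emph{Crystalline prisms: reflections and diffractions, present and past}, preprint, 2024.

\bibitem[QY25]{QY} X.~Qu and J.~Yu, \emph{Rational Hodge--Tate prismatic crystals of quasi-l.c.i algebras and non-abelian $p$-adic Hodge theory}, arXiv:2511.03458.

\bibitem[SGA2]{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

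\bibitem[Shi18]{Shi} K.~Shimizu, \emph{Constancy of generalized Hodge--Tate weights of a local system}, Compos. Math. 154 (2018), 2606--2642.

\bibitem[Tsu24]{Tsuji} T.~Tsuji, \emph{Prismatic crystals and $q$-Higgs fields}, arXiv:2403.11676.

\end{thebibliography}
\end{document}
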